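# A Quasipolynomial Bound on the Automorphisms of Distance-Regular Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *distance-regular* if, for all counting purposes, it looks the same from any two vertices at a given distance. The Johnson and Hamming graphs are distance-regular and can have $\exp(n^{\Omega(1)})$ automorphisms, where $n$ is the number of vertices. This paper proves that every other primitive distance-regular graph of diameter at least three has at most $\exp((\log n)^{O(1)})$ automorphisms. This settles a problem of Pyber and Skresanov, who obtained such a bound under two transitivity assumptions. Without those assumptions, the best previous bound was $\exp(\widetilde O(n^{1/3}))$. For fixed diameter our bound is $n^{O(\log n\log\log n)}$, which is optimal up to the factor $\log\log n$.

The proof has parallels with the overlapping clustering approach to dictionary learning of Arora, Ge and Moitra. The characters of an abelian group of automorphisms serve as the unknown dictionary and the vertices serve as the samples. Counting common neighbors produces *identifying pairs*, and these force the dictionary to collapse as vertices are fixed.

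## 1 Introduction

How much symmetry can a highly regular object have? This question is central in algebraic combinatorics and in the study of graph isomorphism. For permutation groups the answer is known. Using the classification of finite simple groups (CFSG), Cameron [7] showed that primitive groups have quasipolynomial order, apart from explicit examples built from alternating groups. Babai conjectured a combinatorial analogue in which transitivity is replaced by numerical regularity (see [19]). Cameron's theorem does not apply there, because the automorphism group of a regular object may have a great many orbits.

Our goal is to prove such a bound for the following class.

**Definition 1.1.** A connected graph of diameter $d$ is *distance-regular* if there are numbers $c_i,a_i,b_i$ such that, whenever $y$ and $z$ are at distance $i$, the vertex $y$ has exactly $c_i$, $a_i$ and $b_i$ neighbors at distance $i-1$, $i$ and $i+1$ from $z$. It is *primitive* if its distance-$i$ graph is connected for each $1\le i\le d$.

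Two families have very large groups. The *Johnson graph* joins two $d$-subsets of an $s$-set when they share $d-1$ elements. The *Hamming graph* joins two words in $[s]^d$ when they differ in one place. Both have at least $s!$ automorphisms. Pyber and Skresanov [17, after Theorem 1.6] asked for a quasipolynomial bound for all other primitive distance-regular graphs of diameter at least three. The main result of this paper provides it.

### 1.1 Related Works

**Bounds on the order.** Babai [2] proved an $\exp(\widetilde O(n^{1/2}))$ bound for nontrivial primitive coherent configurations, which include our graphs. Sun and Wilmes [19] improved it to $\exp(O(n^{1/3}\log^{7/3}n))$, with known exceptions of diameter two. To our knowledge this was the best bound for our problem. Pyber and Skresanov [17] obtained $n^{O(\log^9 n)}$ when the group is transitive both on edges and on pairs at distance two. Eberhard [9] showed that for general coherent configurations, Babai's conjectured list of exceptions has to be enlarged. Diameter two is the subject of a separate conjecture of Babai [3] and is not treated here.

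**Bounds on the motion.** Kivva [12] and Pyber and Skresanov [17] showed that a nontrivial automorphism of one of our graphs moves many vertices, namely $\Omega(n/d^6)$. This alone does not bound the order: a good binary code, acting on $n/2$ pairs, has linear motion and exponential size. We use the expansion bounds of [17] and Kivva's characterization of the Johnson and Hamming graphs.

**Related methods.** Arora, Ge and Moitra [1] learn a dictionary by grouping together the samples that use a given column. These clusters overlap. They are found by counting common neighbors in a *connection graph*, starting from an *identifying pair*, and a signed average then isolates the column. We borrow this vocabulary and the emphasis on common neighbors, though none of their theorems, since our instances are not random.

Fixing a few vertices and propagating the effect goes back to [2]. It gave quasipolynomial bounds for Steiner designs in [4, 8]. Our way of counting characters resembles the lower bound for two-query linear locally decodable codes [11]. Lemma 4.2 is a relative of the Delsarte–Hoffman bound, and the parameter $\gamma$ below is a version of the quantity in Terwilliger's quadrangle inequality [5, §4.4]. The passage to almost abelian subgroups rests on work of Pyber [15] and Sabatini [18].

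### 1.2 Our Results

Call a graph *admissible* if it is primitive and distance-regular, has diameter $d\ge3$ and valency at least three, and is neither a Johnson nor a Hamming graph. The valency condition only removes cycles, which have $2n$ automorphisms.

**Theorem 1.2.** *There is an absolute constant $C$ such that every admissible graph $G$ with $n$ vertices and diameter $d$ satisfies*
$$|\mathrm{Aut}(G)|\le \exp\big(d^{C}\log^2 n\,\log\log n\big).$$
*In particular, $|\mathrm{Aut}(G)|\le\exp((\log n)^{O(1)})$.*

A *base* for a permutation group is a set of points whose pointwise stabilizer is trivial. Most of our work goes into the following theorem, whose proof does not use CFSG.

**Theorem 1.3.** *Every abelian group of automorphisms of an admissible graph has a base of size $d^{O(1)}\log n$.*

**Remark:** (i) For fixed $d$, the Grassmann graphs on the $d$-dimensional subspaces of $\mathbb F_2^N$ have $\exp(\Omega(\log^2n))$ automorphisms, so Theorem 1.2 is nearly tight. (ii) A group of order $M$ has a base of size at most $\log M$. Hence $\mathrm{Aut}(G)$ has a base of polylogarithmic size.

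### 1.3 Proof Outline

Let $H$ be an abelian group of automorphisms. Each vertex $z$ defines an eigenvector for the second eigenvalue. When we decompose this vector under $H$, only characters that are trivial on the stabilizer of $z$ can appear. So each character has a cluster of vertices that may use it, and the clusters overlap. We show that fixing a suitable vertex either splits many orbits or merges many characters (Section 2). If neither happens, we reach a contradiction in three steps.

**The Connection Graph:** Almost all pairs of vertices must lie at a single distance $j$. We connect the pairs that are closer than $j$ and estimate the numbers of common neighbors (Section 3).

**Overlapping Clusters:** A step that leaves a cluster lands at a well spread vertex. In contrast, a signed average shows that a pair which identifies a member of the cluster must meet a fixed small set (Section 4).

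**Identifying Pairs:** Commutativity places every edge in a complete bipartite graph between two orbits. Counting common neighbors there gives too many identifying pairs (Section 5). This step needs $G$ to differ locally from a Hamming graph. Section 6 deals with the remaining case.

**NOTATION:** Logarithms are to base 2. We write $\partial$ for distance and $\Gamma_i(y)$ for the sphere of radius $i$ around $y$. Put $k_i=|\Gamma_i(y)|$,  $k=k_1$, $\lambda=a_1$ and $\mu=c_2$. The stabilizer and the orbit of $y$ are $H_y$ and $y^H$.

The following facts are standard [5, Ch. 4], [10, Ch. 13]. The $b_i$ are nonincreasing, the $c_i$ are nondecreasing, and $k_ib_i=k_{i+1}c_{i+1}$. The size of $\Gamma_i(x)\cap\Gamma_l(y)$ depends only on $i$, $l$ and $\partial(x,y)$. If $A$ is the adjacency matrix, then averaging over $\Gamma_i$ is the operator $w_i(A)$, where $w_0=1,w_1,\dots$ are the orthogonal polynomials with
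$$c_iw_{i-1}(t)+a_iw_i(t)+b_iw_{i+1}(t)=t\,w_i(t). \tag{1}$$
For $i=d$ this holds when $t$ is an eigenvalue. Let $\theta>0$ be the second largest eigenvalue and put $\omega_i=w_i(\theta)$. Then $1=\omega_0>\omega_1>\dots>\omega_d$ and $\sum_ik_i\omega_i=0$. For each $z$, the function $y\mapsto\omega_{\partial(y,z)}$ is a $\theta$-eigenvector.

## 2 Fixing Vertices Greedily

Let $H\le\mathrm{Aut}(G)$ be abelian. Its *dictionary* $\mathcal D(H)$ consists of the trivial character and all characters $\chi$ for which some nonzero complex $\theta$-eigenvector satisfies $\varphi(hv)=\chi(h)\varphi(v)$ for all $h$ and $v$. The dictionary of a subgroup is obtained by restricting these characters. Define
$$\Phi(H)=\frac1n\sum_z\log|z^H|+\log|\mathcal D(H)|.$$
Both terms lie in $[0,\log n]$, and neither increases when we pass to a subgroup.

> **Algorithm 1. GreedyBase. Input:** an abelian group $H\le \mathrm{Aut}(G)$
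>
> 1. While $H\neq1$, choose a vertex $x$ that minimizes $\Phi(H_x)$ and set $H\leftarrow H_x$.
> 2. Output the chosen vertices.

**Theorem 2.1.** *There is an absolute constant $C$ such that, for every admissible $G$ and every nontrivial abelian $H\le\mathrm{Aut}(G)$, some vertex $x$ has $\Phi(H_x)\le\Phi(H)-d^{-C}$.*

So GreedyBase stops within $2d^C\log n$ rounds, which proves Theorem 1.3. For general groups we appeal to two known results. The first is our only use of CFSG.

**Theorem 2.2.** *(a) (Sabatini [18]) Every finite group of order $M\ge3$ has a nilpotent subgroup of class at most two and order at least $M^{1/(32\log\log M)}$.*

*(b) (Pyber [16]) A distance-regular graph of valency at least three has $d\le5\log n$.*

**Proof of Theorem 1.2:** Let $M=|\mathrm{Aut}(G)|$, which we may assume is large, and let $N$ be the subgroup given by (a). Fix a base for the center $Z(N)$. Its pointwise stabilizer in $N$ embeds in $N/Z(N)$ and so is abelian. Fix a base for this group too. By Theorem 1.3, $\log|N|\le d^{O(1)}\log^2n$. Hence $\log M/\log\log M\le d^{O(1)}\log^2n$. Now (b) gives $\log\log M=O(\log\log n)$, and both bounds follow. ∎

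The rest of the paper proves Theorem 2.1 by contradiction. Suppose that for each integer $\nu$ there is a pair $(G,H)$ in which no vertex lowers $\Phi$ by $d^{-\nu}$. From now on everything depends on $\nu$, and $\nu\to\infty$.

A quantity is *negligible* if, for every fixed $c$, its absolute value is eventually below $d^{-c}$. It is *noticeable* if it is eventually above $d^{-c}$ for some fixed $c$. Along a subsequence, any nonnegative quantity is one or the other. Negligible quantities remain so after taking fixed roots or multiplying by $d^{O(1)}$, which includes constants because $d\geq3$.

We write $u\approx v$ if $u-v$ is negligible, and $u\lesssim v$ if $u$ is at most $v$ plus a negligible quantity. The phrases "almost all" and "with high probability" allow a negligible fraction of exceptions. All these bounds are uniform over the vertices involved. We use Markov's inequality freely to pass from "almost all pairs $(u,v)$" to "for almost all $u$, almost all $v$".

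Call $x$ and $z$ *independent* if $H_xH_z=H$, or equivalently if $H_x$ is transitive on $z^H$. For independent vertices,
$$\partial(hx,z)=\partial(x,z)\quad\text{for all }h\in H. \tag{2}$$

**Lemma 2.3.** *(i) For every $x$, almost all vertices are independent of $x$.*

*(ii) There is a nontrivial $\chi\in\mathcal D(H)$ for which the following set has negligible density:*
$$B=\{x:\ \chi\text{ agrees on }H_x\text{ with another member of }\mathcal D(H)\}.$$

**Proof:** If $z$ is not independent of $x$, then $|z^{H_x}|\le|z^H|/2$. This gives (i). If a fraction $s$ of the characters agree on $H_x$ with some other character, then $|\mathcal D(H_x)|\le(1-s/2)|\mathcal D(H)|$. So $s$ is negligible for every $x$. Since $\omega_i<1$ for $i>0$, the group acts faithfully on the $\theta$-eigenspace. Hence at least half of $\mathcal D(H)$ is nontrivial, and averaging gives (ii). ∎

We fix $\chi$ and $B$, together with a nonzero $\theta$-eigenvector $\varphi$ that has character $\chi$.

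## 3 The Connection Graph

Here we show that one distance dominates all others, and study the pairs that are closer. We will use the following results, all stated in [17, Section 2].

**Theorem 3.1** ([2, 17]). *In a primitive distance-regular graph:*

- *(a) For $y\ne y'$, at least $(n-\max_ik_i)/d$ vertices $z$ have $\partial(y,z)\neq\partial(y',z)$.*
- *(b) $\theta\le(1-1/(8d^2))k$.*
- *(c) If $|Z|\le n/2$ and $1\le i\le d$, then at least $k_i|Z|/(2d)$ pairs at distance $i$ join $Z$ to its complement.*

Apply (a) to distinct vertices $y$ and $hy$. By (2) and Lemma 2.3(i), there is a $j$ with $k_j/n\approx1$. Since $d\ge3$ we have $k\le n/2$, so $j\ge2$. The relation $k_ib_i=k_{i+1}c_{i+1}$ and monotonicity now give
$$c_i/k\approx0\ \text{ for } i\le j,\qquad b_i/k\approx0\ \text{ for }i\ge j. \tag{3}$$
In particular, $1/k$ is negligible.

**Definition 3.2.** The *connection graph* joins $y$ to each member of $S_y=\{z:\partial(y,z)<j\}$. Put $\kappa=|S_y|$ and $\epsilon=\kappa/n$. For $\partial(y,y')=t$, put $\psi_t=|S_y\cap S_{y'}|/\kappa$. Set
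$$\rho=1-\psi_1,\qquad\gamma=1-2\psi_1+\psi_2.$$

Unless stated otherwise, edges and neighbors still refer to $G$. For an edge $xy$, let
$$L(y,x)=S_y\setminus S_x=\Gamma_{j-1}(y)\cap\Gamma_j(x).$$
This set has size $\rho\kappa=k_{j-1}b_{j-1}/k=k_jc_j/k$. A *triple* will always mean $(x,y,z)$, where $xy$ is an edge and $z\in L(y,x)$. If we fix one entry of a uniformly random triple, each other entry is uniform on the appropriate sphere around it.

**Lemma 3.3.**

- *(i) $\psi_1\lesssim\omega_1$, and $\rho$ is noticeable. Also $k_{j-1}/\kappa\approx1$ and $\rho\le b_{j-1}/k\approx\rho$.*
- *(ii) $\psi_2\le\psi_1+2\epsilon$ and $\psi_1+\psi_{j-1}\lesssim1-\gamma$.*
- *(iii) For every $y$, almost all pairs $x,x'$ of its neighbors satisfy $|L(y,x)\cap L(y,x')|/\kappa\gtrsim\gamma$. Moreover, $\gamma\gtrsim0$ and $\gamma b_1/k\approx\rho\,(b_1/k-\psi_1)$.*

**Proof:** (i) Double counting gives
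$$\psi_t=\langle 1_{S_y},w_t(A)1_{S_y}\rangle/\kappa. \tag{4}$$
So $\psi_1\le\omega_1+\epsilon$, and $\rho$ is noticeable by Theorem 3.1(b). The formula for $|L(y,x)|$ gives $b_{j-1}\ge\rho k$. Hence $k_{i-1}/k_i=c_i/b_{i-1}$ is negligible for $1\le i\le j$, and the rest follows.

(ii) Build a random geodesic $y_0,\dots,y_j$ one step at a time. If $y_i\notin S_z$, the next step enters $S_z$ with probability at most $c_j/b_{j-1}=k_{j-1}/k_j\le2\epsilon$. Thus for $s\le i<j$,
$$\mathbf E\,|(S_{y_s}\cap S_{y_{i+1}})\setminus S_{y_i}|\le2\epsilon\kappa. \tag{5}$$
This proves the first inequality. Also $\psi_j\approx0$, because $\sum_tk_t\psi_t=\kappa$. So by (5), apart from a negligible multiple of $\kappa$ vertices in expectation, $S_{y_0}\cap S_{y_{j-1}}$ lies in $(S_{y_{j-2}}\cap S_{y_{j-1}})\setminus S_{y_j}$. By (5) again, the latter set has expected size at most $(\psi_1-\psi_2+2\epsilon)\kappa$. Therefore $\psi_{j-1}\lesssim\psi_1-\psi_2$, which is the second inequality.

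(iii) Choose $x$ and $x'$ independently. Then $\mathbf E|(S_x\cap S_{x'})\setminus S_y|=k_j(c_j/k)^2\le\kappa c_j/k$. So with high probability,
$$|L(y,x)\cap L(y,x')|/\kappa\approx1-2\psi_1+\psi_{\partial(x,x')}.$$
The right side equals $\gamma$ when $\partial(x,x')=2$. This event has the noticeable probability $b_1/k$, so $\gamma\gtrsim0$. For adjacent $x,x'$ the right side equals $\rho\ge\gamma-2\epsilon$, and $x=x'$ has negligible probability. The left side has mean $k_{j-1}(b_{j-1}/k)^2/\kappa\approx\rho^2$. Hence $\rho^2\approx\gamma b_1/k+\rho(1-b_1/k)$, as claimed. ∎

Call a neighbor $x$ of $y$ *clean* if all but a fraction $\delta_0$ of $L(x,y)$ is independent of $y$. By Lemma 2.3(i), we can fix a negligible $\delta_0$ so that **for every $y$, almost all neighbors are clean**. It matters that this holds for every $y$, since the vertices of a cluster need not be typical.

## 4 Overlapping Clusters

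Our goal in this section is to understand the cluster of $\chi$. We weight it by the distribution $\sigma=|\varphi|/\|\varphi\|_1$.

### 4.1 Leaving a Cluster

**Claim 4.1.** *Let $t<j$. Then $\omega_t>0$, and every eigenvalue $\vartheta\ne k$ satisfies*
$$|w_t(\vartheta)-\omega_t|\le2\min\Big(1,\frac{\theta-\vartheta}{k-\theta}\Big).$$
*Consequently, if $\psi_1\approx\omega_1$, then $\psi_t\approx\omega_t$.*

**Proof:** Suppose $\omega_{j-1}\le0$. Then $\omega_j<0$, and (1) at $i=j$ gives $\theta\ge a_j$. This contradicts (3) and Theorem 3.1(b). So $\omega_0,\dots,\omega_t$ are positive.

By the Sturm property of orthogonal polynomials, all roots of $w_t$ lie below $\theta$. Hence $w_t(\theta+s)$ has nonnegative coefficients as a polynomial in $s$. For $0\le s\le k-\theta$, convexity and $w_t(k)=1$ give
$$|w_t(\theta-s)-\omega_t|\le w_t(\theta+s)-\omega_t\le s/(k-\theta).$$
Together with $|w_t(\vartheta)|\le1$, this proves the inequality.

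Finally, (4) expresses $\psi_t$ as an average of $w_t(\vartheta)$, in which $\vartheta=k$ has weight $\epsilon$. If $\psi_1\approx\omega_1$, the average of $(\theta-\vartheta)/k$ over the other eigenvalues is negligible. Now apply the inequality and Theorem 3.1(b). ∎

**Lemma 4.2.** *Let $t<j$, draw $y$ from $\sigma$, and let $z$ be uniform in $\Gamma_t(y)$. If $W$ has negligible density, then $\Pr[z\in W]\lesssim\omega_t$.*

**Proof:** The triangle inequality gives $A\sigma\ge\theta\sigma$ pointwise, so $\langle\sigma,(A-\theta)\sigma\rangle\ge0$. In terms of the components $\sigma_\vartheta$ of $\sigma$ in the eigenspaces, this says
$$\sum_{\vartheta\ne k}(\theta-\vartheta)\|\sigma_\vartheta\|_2^2\le(k-\theta)/n.$$
Write the distribution of $z$ as $w_t(A)\sigma=\omega_t\sigma+r$. Claim 4.1 yields $\|r\|_2^2\le1/n+4/n$. By Cauchy–Schwarz, $\Pr[z\in W]\le\omega_t+\sqrt{5|W|/n}$. ∎

The next lemma will let both ends of a triple avoid a small set at once.

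**Lemma 4.3.** *If $\gamma$ is noticeable, then $1-\omega_1-\omega_{j-1}$ is noticeable along a subsequence.*

**Proof:** If $\psi_1\approx\omega_1$, combine Claim 4.1 with Lemma 3.3(ii). Otherwise we may assume that $s=\omega_1-\psi_1$ is noticeable. For $i<j$ we have $a_i\le k-b_{j-1}\le k\psi_1$, so $\theta-a_i\ge sk$.

We claim that $\omega_{i+1}\ge s\omega_i/2$ for $i<j$. This is clear for $i=0$. For larger $i$, induction with (1) and (3) gives
$$b_i\omega_{i+1}\ge(sk-2c_i/s)\,\omega_i\ge sk\,\omega_i/2.$$
But $\omega_j$ is negligible, since $\sum_ik_i\omega_i=0$. So $\omega_{j-1}$ is negligible too, and Theorem 3.1(b) finishes the proof. ∎

### 4.2 A Signed Average

**Definition 4.4.** We call $(x,z)$ an *identifying pair* for $y$ if all members of $y^{H_x}$ other than $y$ lie at a common distance $i\ne\partial(y,z)$ from $z$.

**Lemma 4.5.** *If $\varphi(y)\ne0$ and $(x,z)$ is an identifying pair for $y$, then $x\in B$ or $z\in B$.*

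**Proof:** Suppose not. The dictionary contains the trivial character, so $\chi$ is nontrivial on both $H_x$ and $H_z$. It is trivial on $H_y$, because $\varphi(y)\neq0$. Therefore
$$\sum_{h\in H_x}\overline{\chi(h)}\,\omega_{\partial(hy,z)}=|H_x\cap H_y|\,(\omega_{\partial(y,z)}-\omega_i)\ne0.$$
On the other hand, decompose the eigenvector $\omega_{\partial(\cdot,z)}$ according to the characters in $\mathcal D(H)$. Its $\chi$-component vanishes, since the vector is $H_z$-invariant. Every other character differs from $\chi$ on $H_x$, so its component contributes zero to the sum. This is a contradiction. ∎

## 5 Finding Identifying Pairs

Throughout this section we assume that **$\gamma$ is noticeable**. For an edge $xy$, write $X=x^{H_y}$ and $Y=y^{H_x}$, and define
$$f(z)=\frac{|Y\cap S_z|}{|Y|},\qquad g(z)=\frac{|X\cap S_z|}{|X|},$$
$$p(x,y)=\frac1{|Y|},\qquad q(y,z)=\Pr_{h\in H}[\partial(hy,z)<j].$$
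Note that $q$ is symmetric and that $p(y,x)=1/|X|$. If $z$ is independent of $x$, then $f(z)=q(y,z)$, because $H_x$ is transitive on $z^H$. In particular,
$$q(y,z)\ge p(x,y)\quad\text{for every triple }(x,y,z)\text{ with }x,z\text{ independent}. \tag{6}$$

### 5.1 Counting Common Neighbors

We would like $y$ to be the only member of $Y$ that the connection graph joins to $z$. The next lemma almost gives this.

**Lemma 5.1.** *There is a negligible $\xi$ such that, whenever $x$ is a clean neighbor of $y$, almost all $z\in L(y,x)$ satisfy $f(z)=1/|Y|$ or $f(z)\le\xi/|X|$.*

**Proof:** We may assume $|Y|\ge2$. Since $H$ is abelian, $K=H_xH_y$ is transitive on $X\times Y$, so every pair in $X\times Y$ is an edge. For any $K$-invariant function $F$, averaging over these pairs gives
$$\sum_{z\in L(y,x)}F(z)=\sum_z f(1-g)F,\qquad\sum_{z\in L(x,y)}F(z)=\sum_z g(1-f)F. \tag{7}$$
Two members of $Y$ are at distance at most two. So Lemma 3.3(ii) gives
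$$\sum_z fg=\psi_1\kappa,\qquad\sum_zf^2\le(\psi_1+\rho/|Y|+2\epsilon)\kappa, \tag{8}$$
and likewise for $g$ and $X$.

Let $T$ be the support of $f$. By (2), no vertex of $T\setminus S_y$ is independent of $y$. As $x$ is clean, there is a negligible $\delta\ge\epsilon/\rho$ with
$$|T|\le\delta n,\qquad\sum_{z\in T}g(1-f)\le\delta\rho\kappa. \tag{9}$$

Now let $z$ be uniform in $L(y,x)$. Then $f(z)$ is a positive multiple of $1/|Y|$. We have $f^2(1-g)=f^2-fg+fg(1-f)$, so (7)–(9) give $\mathbf E[f-1/|Y|]\le3\delta$. If $f>1/2$, then $f-1/|Y|\ge1/4$. Hence $\Pr[f>1/2]\le12\delta$.

Let $R=\{z\in T:\ f\le1/2,\ g\le\sqrt\delta f\}$. Where $f\le1/2$ and $g>\sqrt\delta f$, we have $f(1-g)\le2g(1-f)/\sqrt\delta$. So (7) and (9) show that $\Pr[z\notin R]=O(\sqrt\delta)$.

Next, (8) gives $\sum_z(f-g)^2\le\kappa(\rho/|X|+\rho/|Y|+4\epsilon)$. The vertices outside $T$ contribute at least
$$\frac1{|X|}\sum_{z\notin T}g\ge\frac{(1-\delta)\rho\kappa}{|X|}.$$
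On $R$ we have $(f-g)^2\ge(1-\sqrt\delta)^2f^2$. Therefore
$$\mathbf E[f\,1_R]\le(1-\sqrt\delta)^{-2}\Big(\frac1{|Y|}+\frac\delta{|X|}+\frac{4\epsilon}\rho\Big).$$
Subtract $\Pr[R]/|Y|$ and apply Markov's inequality. With high probability,
$$f(z)-\frac1{|Y|}\le\delta^{-1/4}\Big(\frac{\sqrt\delta}{|Y|}+\frac\delta{|X|}+\frac\epsilon\rho\Big).$$

By (7) and (9), $\Pr[f<\epsilon/\sqrt\delta]\le\sqrt\delta/\rho$. So with high probability the right side is at most $\delta^{1/4}(1+1/\rho)f(z)+\delta^{3/4}/|X|$. If $f(z)\ne1/|Y|$, the left side is at least $f(z)/2$. The lemma follows with $\xi=4\delta^{3/4}$. ∎

### 5.2 Comparing Orbit Sizes

To remove the second alternative in Lemma 5.1, we show that almost all these orbits have the same size.

**Lemma 5.2.** *There is a $\tau>0$ such that $p(x,y)=\tau$ for almost all directed edges, and $q(y,z)=\tau$ for almost all pairs at distance $j-1$.*

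**Proof:** Call a triple $(x,y,z)$ *regular* if $q(y,z)\ge p(x,y)$, with equality unless $q(y,z)<p(y,x)$. By Lemmas 2.3(i) and 5.1, almost all triples are regular. Choose a negligible $\delta>0$ that bounds the fraction of irregular triples. By Lemma 3.3(iii), we may also require that at every $y$, all but a fraction $\delta$ of the pairs $x,x'$ have $|L(y,x)\cap L(y,x')|\ge\gamma\kappa/2$.

Put $\eta=\delta^{1/5}$. Let $\tau$ be the largest number such that at least a fraction $\eta$ of the directed edges have $p\ge\tau$. Then less than a fraction $\eta$ have $p>\tau$.

*Step 1: an upper bound.* Given $y$, choose a random triple $(y,x,z)$ and then a random triple $(w,z,x)$. If $y$ is uniform, so is each triple. If both are regular, then
$$p(y,x)\le q(x,z)\le\max\big(p(w,z),p(z,w)\big).$$
For every fixed $y$, the vertex $z$ is uniform in $\Gamma_j(y)$. Given $z$, each value of $w$ has probability at most $1/(\rho k)$. So the maximum exceeds $\tau$ with probability $O(\eta/\rho)$.

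Call $y$ *exceptional* if one of these two triples, or a random triple with middle entry $y$, is irregular with probability above $\sqrt\delta$. At most $3\sqrt\delta\,n$ vertices are exceptional. For every other $y$, we have shown that
$$p(y,x)\le\tau\quad\text{for almost all neighbors }x. \tag{10}$$

*Step 2: from a few neighbors to almost all.* Let $Z$ consist of the nonexceptional $y$ for which at least a fraction $\eta/2$ of the neighbors $x'$ have $p(x',y)\ge\tau$. Then $|Z|\ge\eta n/3$.

Fix $y\in Z$. Choose such an $x'$ at random, and independently choose a uniform neighbor $x$. Since $\sqrt\delta/\eta$ is negligible, with high probability almost all triples $(x,y,\cdot)$ and $(x',y,\cdot)$ are regular and $|L(y,x)\cap L(y,x')|\ge\gamma\kappa/2$. As $\gamma$ is noticeable, some $z$ then makes both triples regular. By (10), with high probability
$$q(y,z)\ge p(x',y)\ge\tau\ge p(y,x),$$
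and so $p(x,y)=q(y,z)\ge\tau$. Thus for $y\in Z$, almost all neighbors have $p(x,y)\ge\tau$. By regularity, almost all $z\in\Gamma_{j-1}(y)$ have $q(y,z)\ge\tau$.

*Step 3: from a few vertices to almost all.* Choose $y$ uniformly in $Z$, and then a random triple $(w,z,y)$. Since $|Z|\ge\eta n/3$, with high probability the triple is regular and $z$ is not exceptional. Step 2 and (10), applied at $z$, give $q(z,y)\ge\tau\ge p(z,w)$ with high probability. In that case $p(w,z)\ge\tau$. Here $w$ ranges over at least $\rho k$ neighbors of $z$. Hence $z\in Z$ with high probability.

Now apply Theorem 3.1(c) with $i=j-1$ to the smaller of $Z$ and its complement. It shows that $Z$ contains almost all vertices. So almost all directed edges have $p\ge\tau$, and hence $p=\tau$. The statement about $q$ follows from regularity. ∎

We must also control vertices beyond distance $j$.

**Claim 5.3.** *The ratio $b_j/(k\tau)$ is negligible.*

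**Proof:** We may assume $j<d$. Put $F_y=\{z:\partial(y,z)>j\}$. For an edge $xy$, the set $F_x\setminus F_y$ has size $\ell=k_jb_j/k$. The argument for (5) shows that $|F_y\cap F_{y'}|$ at distance two exceeds its value at distance one by at most $\ell b_j/b_1$.

By Lemmas 2.3(i) and 5.2, some edge has $|X|=|Y|=1/\tau$ and has at least half of $F_x\setminus F_y$ independent of $y$. Define $f'$ and $g'$ like $f$ and $g$, with $F_z$ in place of $S_z$. As in (8),
$$\sum_z(f'-g')^2\le2\ell(\tau+b_j/b_1).$$
By (2), $f'$ vanishes on at least $\ell/2$ vertices of $F_x$. Averaging over $X$ shows that $g'$ has total mass at least $\ell/2$ where $f'=0$. Also by (2), the support of $g'$ has size at most $\delta n$ for a negligible $\delta$. By Cauchy–Schwarz, the sum above is at least $\ell^2/(4\delta n)$. Therefore $\tau+b_j/b_1\ge b_j/(16\delta k)$. The claim follows because $b_1/k$ is noticeable. ∎

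### 5.3 Reaching a Contradiction

Call a vertex $v$ *typical* if almost all its neighbors $w$ have $p(w,v)=\tau$ and almost all $z\in\Gamma_{j-1}(v)$ have $q(v,z)=\tau$. By Lemma 5.2, the negligible thresholds here can be chosen so that almost all vertices are typical. Enlarge $\xi$ so that $b_j/(k\tau)\le\xi$.

For **every** $y$, almost all triples $(x,y,z)$ have the following four properties.

1. *The neighbor $x$ is clean, and $z$ satisfies the conclusion of Lemma 5.1.*

2. *At least half of the $b_{j-1}$ neighbors of $z$ in $\Gamma_j(y)$ are independent of $y$.* Indeed, a random such neighbor is uniform in $\Gamma_j(y)$.

3. *We have $f(z)\ge\sqrt\xi\,q(y,z)$.* The set $Q$ where this fails is $H_x$-invariant. So $|Q\cap S_y|=\sum_Qf\le\sqrt\xi\sum_zq(y,z)=\sqrt\xi\,\kappa$.

4. *If $|Y|\le1/(\sqrt\xi\,\tau)$, then no member of $Y$ is at distance $j+1$ from $z$.* Such a member $y'$ would lie in $\Gamma_2(y)$. Counting geodesics of length two shows that a given $y'\in\Gamma_2(y)$ is at distance $j+1$ from at most a fraction $b_{j-1}b_j/(kb_1)$ of $\Gamma_{j-1}(y)$. So the failure probability is at most $|Y|b_j/b_1\le\sqrt\xi\,k/b_1$.

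Draw $y$ from $\sigma$ and then a random triple $(x,y,z)$. By Lemmas 4.2 and 4.3, with noticeable probability both $x$ and $z$ are typical and lie outside $B$. Fix such an outcome that also has properties 1–4.

Since $x$ is clean and typical, some $z'\in L(x,y)$ is independent of $y$ and has $q(x,z')=\tau$. Applying (6) to $(y,x,z')$ gives $1/|X|\le\tau$.

Since $z$ is typical, property 2 provides a triple $(w,z,y)$ with $w$ independent of $y$ and $p(w,z)=\tau$. Applying (6) to it gives $q(y,z)\ge\tau$.

Property 3 now yields $f(z)\ge\sqrt\xi\,\tau>\xi/|X|$. By property 1, $f(z)=1/|Y|$. In particular $|Y|\le1/(\sqrt\xi\,\tau)$, so property 4 applies. All of $Y$ is adjacent to $x$, and $\partial(x,z)=j$. We conclude that every member of $Y$ other than $y$ is at distance exactly $j$ from $z$.

Thus $(x,z)$ is an identifying pair for $y$. But $\varphi(y)\neq0$ and $x,z\notin B$, which contradicts Lemma 4.5.

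## 6 The Degenerate Case

Since $\gamma\gtrsim0$, it remains to treat the case where **$\gamma$ is negligible**. Lemma 3.3(iii) then gives
$$b_1/k\approx\psi_1,\qquad(\lambda+1)/k\approx\rho,\qquad\psi_1-\psi_2\approx\rho. \tag{11}$$
This is where the Johnson and Hamming graphs appear.

Let $-m$ be the smallest eigenvalue. The graph is *geometric* if its edges can be partitioned into cliques of size $1+k/m$. We use the following results in the form given in [17, Section 2].

**Theorem 6.1.** *Let $G$ be distance-regular with $d\ge3$.*

- *(a) (Delsarte [6]) Every clique has at most $1+k/m$ vertices.*
- *(b) (Metsch [14]) If $\lambda^2\ge4k\mu$, some clique has at least $\lambda/2$ vertices.*
- *(c) (Koolen and Bang [13]) If $\lambda>m^2\mu$, then $G$ is geometric.*
- *(d) (Kivva [12]) Let $G$ be geometric with $\mu\ge2$ and $k\ge\max(m^3,29)$. Let $0<\zeta<\min(0.0065,\,1/(6m^4d))$. If $\theta\ge(1-\zeta)b_1$, and $b_i,c_i\le\zeta k$ for some $1\le i\le d$, then $G$ is a Johnson or a Hamming graph.*

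Part (d) combines three of Kivva's results. A connected neighborhood forces a Johnson graph. Disconnected neighborhoods with $\mu\geq3$ force $\theta+1\le5b_1/7$. The case $\mu=2$ forces a Hamming graph.

In our setting $\lambda/k$ is noticeable and $\mu/k$ is negligible. By (a)–(c), $m\le d^{O(1)}$ and $G$ is geometric. Also $\theta/b_1\gtrsim1$, by (11) and Lemma 3.3(i). Since $G$ is admissible, (d) and (3) imply that $\mu=1$.

Consequently, each neighborhood is a disjoint union of $e=k/(\lambda+1)\le d^{O(1)}$ cliques with no edges between them, and every 4-cycle spans a clique. Here we can find identifying pairs at distance two from $y$.

**Claim 6.2.** *Let $C$ be one of the cliques of $\Gamma_1(y)$. Let $J$ be the set of vertices in $\Gamma_2(y)$ with no neighbor in $C$. Then $|J|=k_2b_1/k$, and each $y'\in C$ is at distance three from all but a fraction $e^2/k$ of $J$. Moreover, $j\ge3$.*

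**Proof:** The size of $J$ follows from $\mu=1$. Let $z\in J$. Suppose that two distinct vertices of $C$ have neighbors in the same clique of $\Gamma_1(z)$. This creates a triangle or a 4-cycle, which puts a neighbor of $z$ in $C\cup\{y\}$. That is impossible. So at most $e$ vertices of $C$ are at distance two from $z$, and the others are at distance three. Thus $b_2\ge\lambda+1-e$, and (3) gives $j\ge3$.

Exactly $\lambda b_1$ vertices of $\Gamma_2(y)\cap\Gamma_2(y')$ lie outside $J$. Hence $|J\cap\Gamma_2(y')|$ is the same for all $y'\in C$, and it is at most $|J|e/(\lambda+1)=|J|e^2/k$. ∎

**Claim 6.3.** *We have $\omega_1\approx\psi_1$ and $\omega_2\approx\psi_2$.*

**Proof:** The distinct eigenvalues of $G$ are those of the symmetric tridiagonal matrix with diagonal entries $a_i$ and off-diagonal entries $\sqrt{b_ic_{i+1}}$. By (3), the off-diagonal entries are negligible multiples of $k$. So $\omega_1\lesssim\max_{i\ne j}a_i/k$.

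For $i<j$ we have $a_i\le k\psi_1$. If $j<d$, counting the common neighbors of an edge between $\Gamma_j(y)$ and $\Gamma_{j+1}(y)$ gives $\lambda\le b_j+c_{j+1}$. Hence for $i>j$,
$$a_i/k\le1-c_{j+1}/k\lesssim1-\lambda/k\approx\psi_1.$$
Together with Lemma 3.3(i), this proves $\omega_1\approx\psi_1$. The second statement follows from Claim 4.1, since $j\ge3$. ∎

**Claim 6.4.** *Let $x$ be a clean neighbor of $y$, lying in the clique $C$ of $\Gamma_1(y)$. Then $Y=y^{H_x}$ lies in $C\cup\{y\}$, and $|Y|/k$ is negligible. Furthermore, all clean neighbors $x$ with $|y^{H_x}|>1$ lie in a single clique.*

**Proof:** Let $y'\in Y$. By (2) and cleanness, $(S_x\cap S_{y'})\setminus S_y$ has at most $\delta_0\kappa$ elements. So $|S_y\cap S_{y'}|/\kappa\gtrsim\psi_1$, and (11) rules out $\partial(y,y')=2$. Thus $y'$ equals $y$ or is a common neighbor of $x$ and $y$.

The sets $L(y',x)$, for $y'\in Y$, each have size $k_jc_j/k$, and they cover any vertex at most $c_j$ times. Their union has negligible density, by (2) and Lemma 2.3(i). So $|Y|/k$ is negligible.

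Finally, suppose that $h\in H_x$ and $h'\in H_{x'}$ both move $y$, where $x$ and $x'$ are clean and lie in different cliques. Then $hy$ and $h'y$ are distinct and nonadjacent. Since $H$ is abelian, $hh'y$ is adjacent to both, so it equals $y$. But then $h'y=h^{-1}y\in C$, a contradiction. ∎

**Proof of Theorem 2.1:** Section 5 ruled out noticeable $\gamma$, so we are in the setting above. Draw $y$ from $\sigma$. If $x\notin B$, then $\chi$ is nontrivial on $H_x$ and trivial on $H_y$, so $H_x$ moves $y$.

By Claim 6.4, the clean neighbors of $y$ outside $B$ form at most a fraction $(\lambda+1)/k\approx\rho$ of $\Gamma_1(y)$. By Lemma 4.2 and Claim 6.3, the expectation of this fraction is $\gtrsim1-\omega_1\approx\rho$. Hence with high probability $y$ has such a neighbor $x$. Let $C$ be its clique.

Since $|Y|e^2/k$ is negligible, Claim 6.2 shows that almost all $z\in J$ are at distance three from all of $Y\setminus\{y\}$. Each such $z$ makes $(x,z)$ an identifying pair for $y$, so it lies in $B$ by Lemma 4.5. For uniform $z\in\Gamma_2(y)$ we therefore have
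$$\Pr[z\in B]\gtrsim b_1/k\approx\psi_1.$$
But Lemma 4.2 gives $\Pr[z\in B]\lesssim\omega_2\approx\psi_1-\rho$. This is a contradiction, because $\rho$ is noticeable. ∎

## 7 Discussion

The proof never reconstructs a geometry from the graph. The characters of a hypothetical large abelian group supply the hidden coordinates, and common neighbors reveal enough about their clusters. In a Hamming graph, the coordinates of a vertex on a geodesic all come from its endpoints. In an admissible graph some do not, and this is what makes characters merge.

Three questions remain. We have not optimized the constant $C$, and we do not know whether $n^{O(\log n)}$ holds uniformly in $d$. A quasipolynomial bound that avoids CFSG would need a replacement for Theorem 2.2(a). Finally, our counting relies on the linear order of the distances, so general primitive coherent configurations will need further ideas.

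## References

[1] S. Arora, R. Ge and A. Moitra. New algorithms for learning incoherent and overcomplete dictionaries. COLT, 2014.

[2] L. Babai. On the order of uniprimitive permutation groups. *Ann. of Math.* 113, 1981.

[3] L. Babai. On the automorphism groups of strongly regular graphs I. ITCS, 2014.

[4] L. Babai and J. Wilmes. Quasipolynomial-time canonical form for Steiner designs. STOC, 2013.

[5] A. Brouwer, A. Cohen and A. Neumaier. *Distance-Regular Graphs*. Springer, 1989.

[6] P. Delsarte. An algebraic approach to the association schemes of coding theory. *Philips Res. Rep. Suppl.* 10, 1973.

[7] P. Cameron. Finite permutation groups and finite simple groups. *Bull. London Math. Soc.* 13, 1981.

[8] X. Chen, X. Sun and S.-H. Teng. Multi-stage design for quasipolynomial-time isomorphism testing of Steiner 2-systems. STOC, 2013.

[9] S. Eberhard. Hamming sandwiches. *Combinatorica* 43, 2023.

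[10] C. Godsil. *Algebraic Combinatorics*. Chapman and Hall, 1993.

[11] O. Goldreich, H. Karloff, L. Schulman and L. Trevisan. Lower bounds for linear locally decodable codes and private information retrieval. *Comput. Complexity* 15, 2006.

[12] B. Kivva. A characterization of Johnson and Hamming graphs and proof of Babai's conjecture. *J. Combin. Theory Ser. B* 151, 2021.

[13] J. Koolen and S. Bang. On distance-regular graphs with smallest eigenvalue at least $-m$. *J. Combin. Theory Ser. B* 100, 2010.

[14] K. Metsch. On a characterization of bilinear forms graphs. *European J. Combin.* 20, 1999.

[15] L. Pyber. How abelian is a finite group? In *The Mathematics of Paul Erdős I*. Springer, 1997.

[16] L. Pyber. A bound for the diameter of distance-regular graphs. *Combinatorica* 19, 1999.

[17] L. Pyber and S. Skresanov. On the automorphism group of a distance-regular graph. arXiv:2312.00383.

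[18] L. Sabatini. Nilpotent subgroups of class 2 in finite groups. arXiv:2107.13506.

[19] X. Sun and J. Wilmes. Structure and automorphisms of primitive coherent configurations. arXiv:1510.02195.
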